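# Two open orbits: a short proof of Yakimova's criterion for contact Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimova proved that an algebraic Lie algebra of index one is contact if and only if its coadjoint action has a generic stabiliser, if and only if its generic coadjoint orbits are not conical. Her proof of the harder implication uses the Tauvel–Yu stability criterion. We give a short, self-contained proof in which both directions come from one elementary fact: an orbit with full tangent space is open. The proof also gives more. In the non-contact case, distinct regular orbits never have conjugate stabilisers.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, $Q$ a connected affine algebraic group over $k$, and $\mathfrak q=\operatorname{Lie}Q$. We write $g\alpha$ and $x\alpha$ for the coadjoint actions of $g\in Q$ and $x\in\mathfrak q$ on $\alpha\in\mathfrak q^*$. Thus
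$$(x\alpha)(z)=-\alpha([x,z])=d\alpha(x,z).$$
The *stabiliser* $\mathfrak q_\alpha=\{x\in\mathfrak q : x\alpha=0\}$ is the kernel of the alternating form $d\alpha$. The *index* of $\mathfrak q$ is $\operatorname{ind}\mathfrak q=\min_\alpha\dim\mathfrak q_\alpha$. The linear forms attaining this minimum are called *regular*. They make up a non-empty Zariski open set $\mathfrak q^*_{\rm reg}$.

If $\operatorname{ind}\mathfrak q=1$, then $\dim\mathfrak q=2n+1$ is odd. A form $\alpha$ is *contact* if $\alpha\wedge(d\alpha)^n\neq0$, and $\mathfrak q$ is *contact* if it has such a form. An orbit $Q\alpha$ is *conical* if it contains $k^\times\alpha$. A *generic stabiliser* exists if the subalgebras $\mathfrak q_\alpha$ are all $Q$-conjugate for $\alpha$ in some non-empty open subset of $\mathfrak q^*$.

**Theorem 1** (Yakimova [Y, Proposition 2.1 and Theorem 2.2]). *If $\operatorname{ind}\mathfrak q=1$, the following are equivalent:*

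* (i) *$\mathfrak q$ is contact;*
* (ii) *$Q\alpha$ is non-conical for all $\alpha$ in some non-empty open subset of $\mathfrak q^*$;*
* (iii) *the coadjoint action has a generic stabiliser.*

### Previous work

Tauvel and Yu [TY, Théorème 1.7 and Corollaire 1.8] showed that $\mathfrak q_\alpha$ is a generic stabiliser if and only if $\mathfrak q_\alpha\cap[\mathfrak q,\mathfrak q_\alpha]=0$. This is an algebraic version of a result of Kosmann and Sternberg [KS]. Coll and Russoniello [CR] obtained (i) ⇔ (iii) for seaweed algebras, using this criterion and Ammari's theorem that stable seaweeds are quasi-reductive.

Yakimova proved the general case, and hers is the simplest earlier proof I know. The harder implication is (iii) ⇒ (i). She shows that if $\mathfrak q$ is not contact and $\mathfrak q_\alpha=ky$, then $y\in[\mathfrak q,y]$. She then applies the Tauvel–Yu criterion, whose proof rests on generic smoothness.

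### What is new

We give a different proof of the harder implication, which uses neither the criterion nor generic smoothness. It establishes part (b) of the following dichotomy, from which Theorem 1 is immediate.

**Theorem 2.** *Let $\operatorname{ind}\mathfrak q=1$.*

* (a) *If $\alpha$ is a contact form, then $k^\times Q\alpha$ is open in $\mathfrak q^*$.*
* (b) *If $\mathfrak q$ is not contact, then any two regular forms with conjugate stabilisers lie in the same $Q$-orbit.*

Part (a), with its use of the group $Q\times k^\times$, is from [Y]. Part (b) is stronger than the non-existence of a generic stabiliser proved there.

The idea for (b) is that the normaliser of a stabiliser has an open orbit in a suitable vector space. For nilpotent elements of simple Lie algebras this phenomenon is known from Brylinski and Kostant [BK]; see [P, §4]. The commutator computation behind it is standard, and is also one of the steps in [TY]. The point here is that this computation suffices on its own.

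## 2. Standard facts

We use two textbook facts about an affine algebraic group $G$, not necessarily connected, acting linearly on a finite-dimensional space $V$ in characteristic zero [H, §§8.3, 13.2]. Let $\mathfrak g=\operatorname{Lie}G$.

* The subgroup preserving a subspace $W\subset V$ is closed, with Lie algebra $\{x\in\mathfrak g: xW\subset W\}$.
* Each orbit $Gv$ is open in its closure and has dimension $\dim\mathfrak gv$.

Since any two non-empty open subsets of $V$ meet, the second fact gives:

> **(O)** If $\mathfrak gv=V$, then $Gv$ is open in $V$, and it is the only open orbit.

We also need two standard statements of linear algebra. Write $\mathfrak h^\perp\subset\mathfrak q^*$ for the annihilator of $\mathfrak h\subset\mathfrak q$. First,
$$\mathfrak q\alpha=\mathfrak q_\alpha^{\perp}. \tag{1}$$
Indeed, $x\alpha=d\alpha(x,\cdot)$ vanishes on the kernel of $d\alpha$, and both sides have dimension $\dim\mathfrak q-\dim\mathfrak q_\alpha$.

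Second, if $\dim\mathfrak q=2n+1$, then
$$\alpha\text{ is contact}\iff \dim\mathfrak q_\alpha=1\ \text{ and }\ \alpha(\mathfrak q_\alpha)\ne0. \tag{2}$$
Indeed, $(d\alpha)^n\neq0$ exactly when $\mathfrak q_\alpha$ is a line $ky$. In that case contraction with $y$, which is injective on forms of top degree, sends $\alpha\wedge(d\alpha)^n$ to $\alpha(y)(d\alpha)^n$.

## 3. The proof

The following lemma needs no assumption on the index or on regularity.

**Lemma.** *If two forms $\alpha,\beta\in\mathfrak q^*$ have the same stabiliser $\mathfrak h$ and both vanish on $\mathfrak h$, then $\beta\in Q\alpha$.*

*Proof.* The normaliser $N$ of $\mathfrak h$ in $Q$ has Lie algebra $\mathfrak n=\{x\in\mathfrak q:[\mathfrak h,x]\subset\mathfrak h\}$. It acts on the vector space
$$V=\{\gamma\in\mathfrak h^\perp : y\gamma=0\text{ for all }y\in\mathfrak h\},$$
which contains $\alpha$ and $\beta$. By (1), any $\gamma\in V$ equals $x\alpha$ for some $x\in\mathfrak q$. For every $y\in\mathfrak h$,
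$$[y,x]\alpha=y\gamma-x(y\alpha)=0,$$
so $[y,x]\in\mathfrak q_\alpha=\mathfrak h$. Hence $x\in\mathfrak n$, and so $\mathfrak n\alpha=V$. Likewise $\mathfrak n\beta=V$. By (O), $N\alpha=N\beta$. ∎

*Proof of Theorem 2.* (a) By (1) and (2), $\mathfrak q\alpha$ is a hyperplane that does not contain $\alpha$. So $\mathfrak q\alpha+k\alpha=\mathfrak q^*$. Apply (O) to $Q\times k^\times$, with $k^\times$ acting by scalars.

(b) By (2), every regular form vanishes on its own stabiliser. If $\alpha,\beta$ are regular and $\mathfrak q_\beta=\operatorname{Ad}(g)\mathfrak q_\alpha=\mathfrak q_{g\alpha}$, apply the Lemma to $g\alpha$ and $\beta$. ∎

*Proof of Theorem 1.* Since the index is one, every $Q$-orbit in $\mathfrak q^*$ has positive codimension. So no $Q$-orbit contains a non-empty open set.

Suppose that $\alpha$ is a contact form. On the open set $\Omega=k^\times Q\alpha$, all stabilisers are conjugate to $\mathfrak q_\alpha$. No $Q$-orbit in $\Omega$ is conical, since it would be all of $\Omega$. Thus (ii) and (iii) hold.

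Suppose that $\mathfrak q$ is not contact. For $c\in k^\times$, the forms $\alpha$ and $c\alpha$ have the same stabiliser. By Theorem 2(b), every regular orbit is therefore conical, and (ii) fails. If all stabilisers were conjugate on a non-empty open set $U$, then Theorem 2(b) would put the non-empty open set $U\cap\mathfrak q^*_{\rm reg}$ inside one orbit. Thus (iii) fails. ∎

This also gives the two supplementary statements in [Y]. Every contact form $\alpha$ is stable, meaning that stabilisers are conjugate to $\mathfrak q_\alpha$ on a neighbourhood of $\alpha$, namely $\Omega$. By the uniqueness in (O), a contact form is unique up to $Q$-conjugation and scaling.

## 4. Comparison with the earlier proof

Both proofs use the facts of §2, and they treat the contact case in the same way. With its citation unfolded, the earlier proof of (iii) ⇒ (i) has four steps. Here $ky=\mathfrak q_\alpha$ is the supposed generic stabiliser of a non-contact $\mathfrak q$.

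1. Prove that $y\in[\mathfrak q,y]$, by duality and the density of the regular forms in $W=[\mathfrak q,y]^\perp$ [Y, proof of Theorem 2.2].
2. Form the morphism $Q\times(W\cap\mathfrak q^*_{\rm reg})\to\mathfrak q^*$ and compute its differential [TY, 1.6–1.7].
3. Show that this differential has constant rank, by a normaliser computation and a dimension count [TY, 1.7].
4. Use generic smoothness to conclude that it is surjective, and dualise to get $y\notin[\mathfrak q,y]$ [TY, 1.7].

The present proof keeps only the one-line normaliser computation. The space $[\mathfrak q,y]$, the auxiliary morphism, the rank calculation and generic smoothness all disappear. The remaining geometric input is (O), which the easy direction needs anyway. No separate argument about conical orbits is required either, since the same Lemma covers them.

## 5. Complements

Nothing in this section is needed for the proof above.

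**An example.** Let $Q=k^\times\ltimes k^2$, with $k^\times$ acting by scalars. Then $\mathfrak q$ has a basis $s,u,v$ with $[s,u]=u$, $[s,v]=v$ and $[u,v]=0$. A form $\alpha$ is regular exactly when $(a,b)=(\alpha(u),\alpha(v))\ne(0,0)$, and then $\mathfrak q_\alpha=k(bu-av)$. Since $\alpha$ vanishes on this line, $\mathfrak q$ is not contact. The regular orbits and the conjugacy classes of their stabilisers are both parametrised by $(a:b)\in\mathbb P^1$, as Theorem 2(b) predicts.

**Corollary 3** (arbitrary index). *For any $Q$, two conical coadjoint orbits with conjugate stabilisers coincide. In particular, if $\operatorname{ind}\mathfrak q>0$ and the generic coadjoint orbits are conical, then there is no generic stabiliser.*

*Proof.* A conical orbit $Q\alpha$ is also an orbit of $Q\times k^\times$. Comparing dimensions gives $\mathfrak q\alpha+k\alpha=\mathfrak q\alpha$, so $\alpha(\mathfrak q_\alpha)=0$ by (1). The first claim now follows from the Lemma. Under the hypotheses of the second claim, a generic stabiliser would put a non-empty open set inside one orbit. This would force the index to be zero. ∎

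**Corollary 4** (Lie groups). *Let $Q$ be a connected real or complex Lie group, not necessarily algebraic, with $\operatorname{ind}\mathfrak q=1$. Then $\mathfrak q$ is contact if and only if the stabilisers $\mathfrak q_\alpha$ are all $Q$-conjugate on some non-empty subset of $\mathfrak q^*$ that is open in the Euclidean topology.*

*Proof.* Statements (1) and (2) are unchanged. An orbit with $\mathfrak gv=V$ is open by the submersion theorem, so the contact case goes through as before.

Suppose that $\mathfrak q$ is not contact, and fix a line $\mathfrak h\subset\mathfrak q$. The proof of the Lemma shows that every form with stabiliser $\mathfrak h$ has an open $N$-orbit in $V$. These open orbits are pairwise disjoint, so there are at most countably many. Hence the forms with stabiliser conjugate to $\mathfrak h$ lie in countably many $Q$-orbits of codimension one, and make up a set of measure zero. Every non-empty open set has positive measure and contains a regular form, so its stabilisers cannot all be conjugate. ∎
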